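\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{hyp}{Hypothesis}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Es}{\mathbb{E}^\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{Universality of the final state of the rewire-to-random\\ evolving voter model}
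\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the final state of the rewire-to-random evolving voter model. In this adaptive network, an agent who disagrees with a neighbour either imitates that neighbour or moves the link to a random agent. Durrett et al.\ conjectured that, when imitation is frequent enough, the size of the surviving minority does not depend on the initial density of opinions. We prove this independence for large imitation rates, on the dense graphs of Basu and Sly and on random multigraphs with $n$ vertices and mean degree much larger than $\log n$. It holds in total variation and for the whole final network. The proof closes the dynamics on an extended phase space that contains the opinions and the conditional law of every edge. On this space we establish a stability estimate that reaches the scale of a single agent. We also show that the pair approximation gives the density of discordant edges to first order in the inverse imitation rate. Consequently this density is not a quadratic function of the opinion density.
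\end{abstract}

\section{Introduction}

In a social network, opinions spread along the links, and the links change in response to the opinions. The evolving voter model, which goes back to Holme and Newman \cite{HN}, is a basic model of this feedback. Each vertex of a graph holds the opinion $0$ or $1$, and an edge is \emph{discordant} if its endpoints disagree. When a discordant edge is updated, one endpoint either imitates the other or moves the edge to a new partner. In the \emph{rewire-to-random} model the new partner is uniform. The process stops when no discordant edge remains.

Durrett et al.\ \cite{D8} investigated this model on sparse random graphs by simulations and approximate calculations. Let $\alpha$ be the probability of rewiring, $p_0\le 1/2$ the initial density of ones, and $\rho(\alpha,p_0)$ the final fraction of the minority. They conjectured that there is a threshold $\alpha_c(p_0)$ above which $\rho\approx p_0$, while
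\begin{equation}\label{eq:conj}
\rho(\alpha,p_0)=\rho(\alpha,1/2)>0\qquad\text{for }\alpha<\alpha_c(p_0).
\end{equation}
They called $\alpha\mapsto\rho(\alpha,1/2)$ the \emph{universal curve}. They also observed that, before the process stops, the density of discordant edges stays close to a function of the current opinion density. This function, the \emph{arch}, was conjectured to be a parabola.

The closest rigorous work is that of Basu and Sly \cite{BS}. They start from $G(n,1/2)$ with $p_0=1/2$ and take $1-\alpha=\beta/n$. For small $\beta$ the network splits quickly. For large $\beta$ the process runs for at least order $n^3$ steps, and the minority becomes small before it stops. For every $\beta$ a positive fraction of both opinions survives, which is the inequality in \eqref{eq:conj}. Basak, Durrett and Zhang \cite{BDZ} extended the first and third results to mean degree $n^a$, $0<a<1$. To our knowledge, the equality in \eqref{eq:conj} has not been proved in any regime. Scaling limits are known for other voter models on dynamic graphs, in which edges are switched on and off \cite{AHR,BBHM} or rewired independently of the opinions \cite{ABHHQ}.

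One obstacle is that the equations do not close: the evolution of edge counts involves paths of length two, and so on \cite{D8,BDZ}. The same difficulty arises in the mean-field theory of adaptive networks. Ayi \cite{Ayi} obtains a closed equation by extending the phase space, so that the unknown carries a probability law for each edge together with its endpoints. Following \cite{Sznitman,JPS}, she combines an auxiliary system defined by conditional expectations, a propagation of independence property, and a stability estimate. Related mean-field limits on bounded time intervals are proved in \cite{Throm,Zhou,FZ,CP}.

In this paper we use this idea to prove the independence asserted in \eqref{eq:conj}. We attach to each edge its conditional law given the past imitations. The edges are then exactly independent, and the opinions together with these laws form a Markov process. If the mean degree $L$ is large, this process is a small perturbation of the adaptive system
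\begin{equation}\label{eq:ideal}
\left\{\begin{aligned}
&x_i\text{ flips at rate }\nu b_i,\qquad b_i=\frac1n\sum_{j}w_{ij}\one_{\{x_i\ne x_j\}},\\
&\frac{\mathrm d}{\mathrm dt}w_{ij}=-2w_{ij}\one_{\{x_i\ne x_j\}}+b_i+b_j,
\end{aligned}\right.
\end{equation}
where $\nu/L$ is the ratio of the imitation rate to the rewiring rate.

A mean-field limit for \eqref{eq:ideal} would not be enough. The final state is decided after a time of order $n$, when few discordant edges are left and microscopic details may matter. We avoid studying that stage by showing that two copies of the model can be made to coincide before it begins. For this we need a stability estimate that reaches the scale $1/n$. We obtain it by steering one copy towards the other at a bounded cost in relative entropy. This is the method of generalized couplings \cite{HMS,BKS}. The fast mixing of opinions on a slowly moving graph, which underlies our a priori estimates, is the mechanism used in \cite{BS}.

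Our results have three limitations. The threshold on $\nu$ is not the critical value. Bounded mean degree, the setting of the simulations in \cite{D8}, is not covered. Finally, we prove that the law of the final minority is asymptotically the same for different initial densities, but not that the minority fraction converges to a constant.

Section \ref{sec:model} presents the model and the results. The closed system is derived in Section \ref{sec:closed}, and a priori estimates for it in Section \ref{sec:apriori}. Section \ref{sec:stab} contains the stability estimates, and Section \ref{sec:univ} the proof of the main theorem. In Section \ref{sec:pair} we compare the closed system with the pair approximation.

\section{Presentation of the model and main results}\label{sec:model}

\subsection{Setting}

Let $\B$ be the set of unordered pairs $ij$ of distinct vertices of $[n]=\{1,\dots,n\}$. A \emph{configuration} consists of opinions $x\in\{0,1\}^n$ and positions $\xi_1,\dots,\xi_m\in\B$ of $m$ labelled edges. As in \cite{BS}, parallel edges are allowed and loops are not. We write
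\[
L=\frac{2m}{n},\qquad \chi_{ij}=\one_{\{x_i\neq x_j\}},\qquad p=\frac1n\sum_ix_i,\qquad q=1-p.
\]
For each edge $e$ and each ordered pair $(i,j)$ with $\xi_e=ij$ and $\chi_{ij}=1$, there are two transitions:
\begin{itemize}
\item at rate $\nu/L$, the opinion $x_i$ flips; we call this an \emph{imitation with mark} $(e,i,j)$;
\item at rate $1$, the edge moves to $ik$, with $k$ uniform in $[n]\setminus\{i\}$; we call $i$ the \emph{root}.
\end{itemize}
A configuration with no discordant edge can always be reached by turning ones into zeros. Hence the chain is almost surely absorbed. The \emph{final state} is the absorbing configuration, taken up to the exchange $x\mapsto 1-x$. It determines the final network and the size of the final minority.

We fix $\eps\in(0,1/4)$ and make two assumptions.

\begin{hyp}\label{hyp:L}
As $n\to\infty$, we have $L/\log n\to\infty$ and $L\le n$. The parameter $\nu$ may depend on $n$ but stays bounded.
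\end{hyp}

\begin{hyp}\label{hyp:init}
The initial opinions are deterministic, with $p(0)\in[2\eps,1-2\eps]$. The initial positions are independent, with laws $\pi^0_e$. The matrix $w^0_{ij}=\frac nL\sum_e\pi_e^0(ij)$, $w^0_{ii}=0$, satisfies
\[
w^0_{ij}\le \frac1\eps,\qquad \frac1n\sum_kw^0_{ik}w^0_{kj}\ge\eps\qquad\text{for all }i,j\in[n].
\]
\end{hyp}

\begin{rem}\label{rem:ex}
For independent uniform edges, $w^0_{ij}=n/(n-1)$ off the diagonal, whatever $L$ is. The $\pi_e^0$ may also be Dirac masses. A typical realization of $G(n,1/2)$ qualifies in this way, since $L=(1/2+o(1))n$ and any two vertices have at least $n/5$ common neighbours.
\end{rem}

Throughout, we put
\[
\tau=\inf\{t:\min(p(t),q(t))<\eps\},\qquad h=\frac{(\log\nu)^2}{\nu}.
\]
The positive constants $c,C$ depend only on $\eps$, and $C_\nu$ may also depend on the upper bound for $\nu$. We take $\nu$ large in terms of $\eps$, and then $n$ large. In particular $h$ is small, $(1+\nu h)e^{-c\nu h}\le h$, and any term $o(1)$ is at most $h$. ``With high probability'' (w.h.p.) means with probability tending to $1$ as $n\to\infty$.

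\subsection{Functional spaces}

For $f,f'\in\R^n$ let $\av f=\frac1n\sum_if_i$ and $\av{f,f'}=\av{ff'}$. A \emph{kernel} is a symmetric $n\times n$ matrix $\kappa$. Products of vectors and of kernels are entrywise. The norms $\|\cdot\|_k$ refer to the uniform probability on $[n]$ or $[n]^2$. We set
\[
\|\kappa\|_*=\max_i\frac1n\sum_j|\kappa_{ij}|,\qquad(\kappa\circ\kappa)_{ij}=\frac1n\sum_k\kappa_{ik}\kappa_{kj},
\]
\[
(A_\kappa f)_i=\frac1n\sum_j\kappa_{ij}f_j,\qquad(\Delta_\kappa f)_i=\frac1n\sum_j\kappa_{ij}(f_i-f_j).
\]
Both operators are symmetric, and $\av{\Delta_\kappa f}=0$. For $k\in\{1,2,\infty\}$,
\begin{equation}\label{eq:op}
\|A_\kappa f\|_k\le\|\kappa\|_*\|f\|_k,\qquad\|A_\kappa f\|_1\le\|\kappa\|_1\|f\|_\infty,\qquad\|A_\kappa f\|_2\le\|\kappa^2\|_*^{1/2}\|f\|_1.
\end{equation}
The first two bounds hold for $\Delta_\kappa$ with an extra factor $2$. For a signed measure $\mu$ on $\B$ we write $|\mu|=\sum_{ij\in\B}|\mu(ij)|$.

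For probability measures, $\dtv(\QQ,\PP)=\sup_B|\QQ(B)-\PP(B)|$, and $\Ent(\QQ|\PP)$ is the relative entropy. We use the standard entropy inequality and the Bretagnolle--Huber inequality \cite[Lemma 2.6]{Tsybakov}:
\begin{equation}\label{eq:entropy}
\QQ(B)\log\frac1{\PP(B)}\le\Ent(\QQ|\PP)+\log2,\qquad\dtv(\QQ,\PP)\le1-\tfrac12e^{-\Ent(\QQ|\PP)}.
\end{equation}

\subsection{Statement of the results}

Our main result says that the final state forgets the initial condition.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/4)$ there is $\nu_0(\eps)$ with the following property. Assume Hypothesis \ref{hyp:L} and $\nu\ge\nu_0(\eps)$. For each $n$, take two initial conditions with the same number of edges, both satisfying Hypothesis \ref{hyp:init}. Let $\mathcal L_n$ and $\mathcal L'_n$ be the laws of their final states. Then
\[
\lim_{n\to\infty}\dtv(\mathcal L_n,\mathcal L_n')=0.
\]
\end{theorem}

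In the discrete-time model of \cite{BS}, each step selects a uniform discordant edge and a uniform root. The root imitates with probability $\beta/n$ and rewires otherwise.

\begin{cor}\label{cor:BS}
Start this model from $G(n,1/2)$ and independent Bernoulli$(p_0)$ opinions. Let $\rho_n(\beta,p_0)$ be the final minority fraction. For every $p_0\in(0,1)$ there is $\beta_0(p_0)$ such that, for all $\beta\ge\beta_0(p_0)$, the total variation distance between the laws of $\rho_n(\beta,p_0)$ and $\rho_n(\beta,1/2)$ tends to $0$.
\end{cor}

\begin{rem}
By \cite[Theorem 2]{BS}, $\rho_n(\beta,1/2)\ge\eps_*(\beta)>0$ w.h.p. So the corollary concerns a macroscopic minority. The threshold must depend on $p_0$, as it does in \eqref{eq:conj}: for fixed $\beta$, a small enough initial minority is frozen almost unchanged (see \cite[Section 6]{BS} and \cite[Section 2]{BDZ}).
\end{rem}

The second result concerns the fraction $\mathcal D(t)$ of edges that are discordant at time $t$.

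\begin{theorem}\label{thm:arch}
Assume Hypotheses \ref{hyp:L} and \ref{hyp:init} and $\nu\ge\nu_0(\eps)$. Let $\mathcal T$ be the set of integers $t$ with $C\log\nu\le t<\tau$. Then w.h.p.
\begin{equation}\label{eq:arch}
\max_{t\in\mathcal T}\Big|\mathcal D(t)-2p(t)q(t)\Big(1-\frac{p(t)^2+q(t)^2}{\nu}\Big)\Big|\le C\frac{(\log\nu)^3}{\nu^{3/2}}.
\end{equation}
Moreover, w.h.p.\ every polynomial $P$ of degree at most $2$ satisfies $\max_{t\in\mathcal T}|\mathcal D(t)-P(p(t))|\ge c/\nu$.
\end{theorem}

\section{A closed system on an extended phase space}\label{sec:closed}

\subsection{Propagation of independence}

While the opinions equal $x$, each edge moves on $\B$ with the generator $Q_x$ given by
\[
(\mu Q_x)(ij)=-2\chi_{ij}\mu(ij)+\frac1{n-1}\Big(\sum_{k\ne i}\chi_{ik}\mu(ik)+\sum_{k\ne j}\chi_{jk}\mu(jk)\Big).
\]
Let $\F_t$ be generated by the times and marks of the imitations up to time $t$. This filtration determines the opinions but does not record the rewirings. The next statement is an instance of filtering for point processes \cite{Bremaud}.

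\begin{prop}\label{prop:filter}
Suppose that $x(0)$ is deterministic and the initial positions are independent. Conditionally on $\F_t$, the positions $\xi_e(t)$ are independent. If $\pi_e(t)$ denotes their conditional laws, then $(x,\pi)$ is the following piecewise deterministic Markov process. Between imitations,
\begin{equation}\label{eq:filter}
\dot\pi_e=\pi_eQ_x-\frac{2\nu}L\big(\chi-\pi_e(\chi)\big)\pi_e .
\end{equation}
An imitation with mark $(e,i,j)$ occurs at rate $\lambda_{eij}=\frac\nu L\pi_e(ij)\chi_{ij}$. It flips $x_i$, replaces $\pi_e$ by the Dirac mass at $ij$, and changes nothing else.
\end{prop}

\begin{proof}
The total imitation rate is at most $2m\nu/L=\nu n$, so we may argue by induction on the imitations. Suppose the claim holds at a time $s$ which is either $0$ or the time of an imitation. Until the next imitation, the edges move independently with generator $Q_x$. That imitation occurs at rate $\frac{2\nu}L\sum_e\chi(\xi_e)$. Thus the law of the positions at time $t$, restricted to the event that there is no imitation in $(s,t]$, is
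\[
\bigotimes_e\ \pi_e(s)\exp\Big((t-s)\big(Q_x-\tfrac{2\nu}L\operatorname{diag}\chi\big)\Big).
\]
Normalizing each factor gives independence and \eqref{eq:filter}. Given the positions, the mark $(e,i,j)$ has rate $\frac\nu L\chi_{ij}\one_{\{\xi_e=ij\}}$, which depends only on $\xi_e$. Averaging gives $\lambda_{eij}$, and Bayes' formula gives the update.
\end{proof}

\subsection{The weights}

Define the kernel $a$, with zero diagonal, and the vector $b$ by
\[
a_{ij}=\frac nL\sum_e\pi_e(ij),\qquad b_i=\frac1n\sum_ja_{ij}\chi_{ij}.
\]
Then $\|a\|_1=1$, and $x_i$ flips at rate $\nu b_i$. We write
\[
\mathrm d\pi_e=\pi_eQ_x\dd t+\mathrm dI_e .
\]
Here $I_e$ collects the last term of \eqref{eq:filter} and the jumps. Its increments have total mass zero. We split $a=w+r$, where for $i\neq j$
\begin{align}
\dot w_{ij}&=-2\chi_{ij}w_{ij}+\frac n{n-1}(b_i+b_j),\label{eq:w}\\
\mathrm dr_{ij}&=-2\chi_{ij}r_{ij}\dd t+\frac nL\sum_e\mathrm dI_e(ij),\label{eq:r}
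\end{align}
and $w_{ii}=r_{ii}=0$. Under Hypothesis \ref{hyp:init} we start from $w(0)=w^0$ and $r(0)=0$. The process $Z=(x,\pi,w)$ is strong Markov. We call it the \emph{closed system}, and its values \emph{states}.

We introduce the centred opinions, the degrees, the local field, and the main part of $b$:
\[
u=x-p,\qquad d=A_w\one,\qquad g=A_wu,\qquad b^w_i=\frac1n\sum_jw_{ij}\chi_{ij}.
\]
Since $(1-2x_i)\chi_{ij}=x_j-x_i$, the drift of $x$ is $-\nu\Delta_au$. Hence $p$ is a martingale, whose predictable quadratic variation grows at rate $\nu\av b/n\le\nu/n$, and
\begin{equation}\label{eq:u}
\mathrm du=-\nu\Delta_au\dd t+\mathrm dM .
\end{equation}
The martingale $M$ jumps by $\pm(\mathbf e_k-\frac1n\one)$ when $x_k$ flips, where $(\mathbf e_k)$ is the canonical basis.

Checking the cases $x_i=0$ and $x_i=1$, one finds
\begin{equation}\label{eq:chi}
\chi_{ij}=|u_i|+(1-2x_i)u_j,\qquad|u_i|=2pq+(q-p)u_i .
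\end{equation}
By symmetry of $w$ we also have $\av{d,u}=\av g$. It follows that
\begin{equation}\label{eq:bw}
b^w=|u|d+(1-2x)g,\qquad\av{b^w}=2pq\av d+2(q-p)\av g-2\av{u,g},
\end{equation}
where $\av d=1-\av{A_r\one}$. Finally, summing \eqref{eq:w} over $j$ gives
\begin{equation}\label{eq:d}
\dot d=\av{b^w}-b^w+\varrho,\qquad\varrho=(b-b^w)+\av{b-b^w}+\frac{\av b-b}{n-1}.
\end{equation}
Note that $\|b-b^w\|_\infty\le\|r\|_*$.

\section{A priori estimates for the closed system}\label{sec:apriori}

In this section we show that the closed system keeps good mixing properties up to time $\tau$. Let $\ell=\min\{(\log n)^2,\sqrt{L\log n}\}$. Then $\ell/\log n\to\infty$ and $\ell/L\to0$.

\begin{definition}
A state is \emph{regular}, with constant $K\geq 1$, if $p\in[\eps,1-\eps]$ and
\begin{gather*}
\|w\|_*\le K,\qquad\|w^2\|_*\le K,\qquad w\circ w\ge1/K,\qquad1/K\le b_i\le K\ \text{ for all }i,\\
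\|g\|_\infty\le Kh,\qquad\|r\|_*\le\sqrt{\ell/L}.
\end{gather*}
\end{definition}

\begin{prop}\label{prop:apriori}
There is $K=K(\eps)$ such that, under Hypotheses \ref{hyp:L} and \ref{hyp:init} and for $\nu$ large, w.h.p.\ $1<\tau<n^2$ and $Z(t)$ is regular for all $t\in[h,\tau)$.
\end{prop}

The proof uses two lemmas, one on the opinions and one on the edges. Their constants depend only on the number $K$ in the statement.

\begin{lemma}\label{lem:opinions}
Let $s\le t\le s+2h$. Suppose that $w(s)\circ w(s)\ge1/K$, and that $\|w\|_*\le K$ and $\|r\|_*\le h$ on $[s,t]$. Put $S_v=\exp(-\nu v\Delta_{w(s)})$. For $k\in\{1,2,\infty\}$, the operator $S_v$ is a contraction for $\|\cdot\|_k$, and
\begin{equation}\label{eq:gap}
\|S_vf\|_k\le Ce^{-c\nu v}\|f\|_k\qquad\text{if }\av f=0.
\end{equation}
Moreover $u(t)=\bar u(t)+\zeta(t)$, where
\[
\zeta(t)=\int_s^tS_{t-v}\dd M(v),\qquad\|\bar u(t)\|_\infty\le C\big(e^{-c\nu(t-s)}+h\big).
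\]
\end{lemma}

\begin{proof}
The matrices $S_v$ are symmetric and stochastic. The matrix $K-\Delta_{w(s)}$ dominates $A_{w(s)}$ entrywise. Therefore $e^{-\Delta_{w(s)}}\ge\frac12e^{-K}A_{w(s)}^2\ge c\,\Pi$ entrywise, where $\Pi f=\av f\one$. Thus $e^{-\Delta_{w(s)}}$ is $c\,\Pi$ plus $1-c$ times a symmetric stochastic matrix, which gives \eqref{eq:gap}.

By \eqref{eq:u} and Duhamel's formula,
\[
\bar u(t)=S_{t-s}u(s)-\nu\int_s^tS_{t-v}\Delta_{a(v)-w(s)}u(v)\dd v .
\]
By \eqref{eq:w} we have $\|\dot w\|_*\le C$, so $\|a(v)-w(s)\|_*\le Ch$. We conclude with \eqref{eq:op} and \eqref{eq:gap}.
\end{proof}

\begin{lemma}\label{lem:edges}
Let $x(t)$ be adapted to a filtration $(\G_t)$, and let $s,\sigma$ be stopping times. Suppose that between $s$ and $\sigma$ the coordinates of $x$ flip one at a time, with intensities in $[\nu/K,K\nu]$. Let $U_{s,t}$ be the propagator of $\dot\mu=\mu Q_{x(t)}$. Let $i\ne j$, and let $\mu$ be a $\G_s$-measurable signed measure of total mass zero. Then, on $\{s\le t\}$,
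\begin{align}
\E\Big[e^{-2\int_s^t\chi_{ij}}\one_{\{t<\sigma\}}\,\Big|\,\G_s\Big]&\le Ce^{-c(t-s)},\label{eq:pair}\\
\E\big[\,|\mu U_{s,t}|\one_{\{t<\sigma\}}\,\big|\,\G_s\big]&\le Ce^{-c(t-s)}|\mu|.\label{eq:edge}
\end{align}
\end{lemma}

\begin{proof}
After time $\sigma$ we may let the coordinates flip independently at rate $\nu$. So we assume $\sigma=\infty$. Put $\alpha_k(ij)=\int_{s+k-1}^{s+k}\chi_{ij}\in[0,1]$. The function $\phi(v)=\E[\chi_{ij}(v)|\G_{s+k-1}]$ satisfies $\dot\phi\ge\frac{2\nu}K(1-\phi)-2K\nu\phi$. Since $\nu\ge1$, we get
\begin{equation}\label{eq:alpha}
\E[\alpha_k(ij)\,|\,\G_{s+k-1}]\ge c.
\end{equation}
As $e^{-2y}\le1-y/2$ on $[0,1]$, successive conditioning gives \eqref{eq:pair}.

For \eqref{eq:edge}, fix the path of $x$. We realize the chain with generator $Q_{x(t)}$ by a clock of rate $2$. At each ring, a root and a target are drawn, and the edge moves if it is discordant. Consider two starting points $ij$ and $i'j'$, and let $k\notin\{i,i'\}$ and $l\ne k$.

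The chain can follow $ij\to ik\to kl$, with roots $i$ and then $k$, using one ring in the first unit interval after $s$, one in the third, and no other ring before $s+4$. This has probability $e^{-8}\alpha_1(ij)\alpha_3(ik)/(n-1)^2$. Likewise it can follow $i'j'\to i'k\to kl$, using the second and fourth intervals. For each starting point, these events are disjoint as $(k,l)$ varies. Hence the two laws at time $s+4$ share a mass of at least
\[
\frac{e^{-8}}{n-1}\sum_{k\ne i,i'}\alpha_1(ij)\,\alpha_2(i'j')\,\alpha_3(ik)\,\alpha_4(i'k).
\]
By \eqref{eq:alpha}, its conditional expectation given $\G_s$ is at least $c$. The measure $\mu$ is a positive combination of differences of two Dirac masses, with total weight $|\mu|/2$. So $\E[|\mu U_{s,s+4}|\,|\,\G_s]\le(1-c)|\mu|$. We iterate, using that $U$ preserves mass and does not increase $|\cdot|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
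Let $\sigma_0$ be the minimum of $\tau$, $n^2$, and the first time at which one of the following fails:
\begin{equation}\label{eq:boot}
\|w\|_*<3/\eps,\qquad\min_{i,j}(w\circ w)_{ij}>\eps^9/32,\qquad\|w\|_\infty<\ell^2,\qquad\|r\|_*<h.
\end{equation}

\emph{Step 1: the opinions.} Let $s$ be a multiple of $h$, work on $\{s<\sigma_0\}$, and condition on $\F_s$. Let $f$ be $\F_s$-measurable. The martingale $\av{f,M-M(s)}$ has jumps of size at most $2\|f\|_\infty/n$, at total rate at most $\nu n$. By the Burkholder--Davis--Gundy inequality, its supremum on $[s,s+1]$ has $L^k$ norm at most $C_{k,\nu}\|f\|_\infty n^{-1/2}$ for every $k\ge2$.

In the notation of Lemma \ref{lem:opinions},
\[
\av{f,\zeta(t)}=\sum_{j\ge0}\frac{(-\nu)^j}{j!}\int_s^t(t-v)^j\dd\av{\Delta_{w(s)}^jf,M(v)} .
\]
For $t\le s+1$, integration by parts bounds the $j$th integral by $\sup_{s\le v\le s+1}|\av{\Delta^j_{w(s)}f,M(v)-M(s)}|$. Since $\|\Delta^j_{w(s)}f\|_\infty\le(6/\eps)^j\|f\|_\infty$, the supremum of $|\av{f,\zeta}|$ satisfies the same $L^k$ bound.

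We apply this to the vectors $f=w_{i\cdot}(s)$, $f=w_{i\cdot}(s)^2$ and $f=(d(s)-1)^2$. They are bounded by $\ell^4$, and there are polynomially many choices of $i$ and $s$. By Markov's inequality with $k$ large and Lemma \ref{lem:opinions}, w.h.p.\ all of them satisfy
\begin{equation}\label{eq:test}
|\av{f,u(t)}|\le Ch\|f\|_1+n^{-1/4}\qquad\text{for }t\in[s+h,s+2h],\ t<\sigma_0 .
\end{equation}
By \eqref{eq:w}, $\|w(t)-w(s)\|_*\le Ch$ and $|w_{ij}(t)^2-w_{ij}(s)^2|\le Ch(1+w_{ij}(t)^2)$. Put $\Lambda_i=\av{w_{i\cdot}^2}$. We obtain $C_0=C_0(\eps)$ such that, w.h.p., on $[h,\sigma_0)$,
\begin{equation}\label{eq:g}
|g_i|\le C_0h,\qquad|\av{w_{i\cdot}^2,u}|\le C_0h(1+\Lambda_i)\qquad\text{for all }i.
\end{equation}
Let $\sigma_1$ be the minimum of $\sigma_0$ and the first time $t\ge h$ at which \eqref{eq:g} fails. Then $\sigma_1=\sigma_0$ w.h.p.

\emph{Step 2: degrees and weights.} This step is deterministic. On $[h,\sigma_1)$, \eqref{eq:bw} gives $\eps d_i-Ch\le b_i^w\le d_i$. Also $|\av d-1|\le h$ and $\|\varrho\|_\infty\le Ch$. So by \eqref{eq:d},
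\[
\eps/2-d_i\le\dot d_i\le2-\eps d_i .
\]
Hypothesis \ref{hyp:init} gives $d_i(0)\in[\eps^2,1/\eps]$, and $d_i$ moves by at most $Ch$ before time $h$. Hence, on $[h,\sigma_1)$,
\[
\eps^2/2\le d_i\le2/\eps,\qquad\eps^3/4\le b_i\le3/\eps .
\]
By \eqref{eq:w}, $w_{ij}(t)\ge\min(e^{-2h}w^0_{ij},\eps^3/4)\ge\eps^4w^0_{ij}/4$. As $w$ is continuous, we get $\|w\|_*\le2/\eps$ and $w\circ w\ge\eps^9/16$ on $[0,\sigma_1]$. Finally, \eqref{eq:w}, \eqref{eq:chi} and \eqref{eq:g} give
\[
\dot\Lambda_i\le-4\eps\Lambda_i+4C_0h(1+\Lambda_i)+C\qquad\text{on }[h,\sigma_1).
\]
Since $\Lambda_i\le C$ up to time $h$, we obtain $\|w^2\|_*\le C$ before $\sigma_1$.

\emph{Step 3: the remainder.} Divide time into windows $[k\ell,(k+1)\ell]$. By Step 2, Lemma \ref{lem:edges} applies between $h$ and $\sigma_1$. Fix $i\ne j$ and $k\ge1$. By \eqref{eq:pair}, the probability that the $k$th window ends before $\sigma_1$ and that $\int\chi_{ij}<1$ on it is at most $Ce^{-c\ell}$. Since $\ell/\log n\to\infty$, a union bound shows that w.h.p.
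\begin{equation}\label{eq:memory}
e^{-2\int_s^t\chi_{ij}}\le Ce^{-2(t-s)/\ell}\qquad\text{for all }i\ne j\text{ and }s\le t\le\sigma_1 .
\end{equation}
Solving \eqref{eq:w}, we get $\|w\|_\infty\le C\ell$ on $[0,\sigma_1]$.

Let $\Gamma_i(t)$ be the sum over $e$ and $j$ of the total variation of $I_e(ij)$ on $[0,t\wedge\sigma_1]$. Write $\pi_e(i)=\sum_j\pi_e(ij)$, so that $\sum_e\pi_e(i)\le L\|a\|_*\le CL$ before $\sigma_1$. The continuous part of $\Gamma_i$ grows at rate at most $\frac{2\nu}L\sum_e\pi_e(i)\le C\nu$. An imitation with mark $(e,k,l)$ adds at most $\pi_e(i)+\one_{\{i\in\{k,l\}\}}\le2$. Imitations with a given label have rate at most $2\nu/L$, and those with $i\in\{k,l\}$ have rate $2\nu b_i$.

It follows that $\exp(\Gamma_i(t)-C\nu t)$ is a supermartingale. So $\Gamma_i$ increases by at most $(C\nu+1)\ell$ on a given window, except with probability $e^{-\ell}$. Solving \eqref{eq:r} and using \eqref{eq:memory}, we obtain w.h.p.
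\[
\|r(t)\|_*\le\frac CL\max_i\int_0^te^{-2(t-s)/\ell}\dd\Gamma_i(s)\le\frac{C\nu\ell}L\le\sqrt{\ell/L}\qquad\text{for }t\le\sigma_1 .
\]

\emph{Step 4: conclusion.} W.h.p.\ the strict inequalities \eqref{eq:boot} still hold at time $\sigma_1=\sigma_0$. By right-continuity, this time is then $\tau\wedge n^2$. On $[h,\sigma_1)$ the predictable quadratic variation of the bounded martingale $p$ grows at rate at least $c/n$. Thus $\E\sigma_1\le Cn$, and $\tau<n^2$ w.h.p. By Doob's inequality, $\tau>1$ w.h.p. Steps 1--3 give all the bounds in the definition of regularity.
\end{proof}

From now on, $K$ is the constant of Proposition \ref{prop:apriori}.

\section{Stability estimates for the closed system}\label{sec:stab}

\subsection{An intermediate particle system}

Let $z,\tilde z$ be regular states with the same density $p$, and let $T=(\log n)^2$. We construct a pair $(Z,\tilde Z)$ started from $(z,\tilde z)$. The process $Z$ is the closed system. The intermediate process $\tilde Z$ has the same deterministic motion and the same jump rules, but its imitation rates are changed to
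\[
\tilde\lambda_{eij}=\frac\nu L\tilde\pi_e(ij)\tilde\chi_{ij}\Big(1+\frac{\gamma_i}{\tilde b_i}\Big).
\]
Thus $\tilde x_i$ flips at rate $\nu(\tilde b_i+\gamma_i)$.

Let $\sigma$ be the first time at which one of the two processes is not regular, or has a density farther than $n^{-1/4}$ from its initial value. After $\sigma$ the rates are not changed. Before $\sigma$ we take
\begin{equation}\label{eq:control}
\gamma_i=\begin{cases}(1-2\tilde x_i)(p-\tilde p)&\text{if }t<T,\\ (b_i-\tilde b_i)\one_{\{x_i=\tilde x_i\}}&\text{if }t\ge T.\end{cases}
\end{equation}
The factor $1+\gamma_i/\tilde b_i$ then lies in $[c,C]$. Before time $T$, the control adds the constant vector $\nu(p-\tilde p)\one$ to the drift of $\tilde x$. It pulls $\tilde p$ towards $p$, while \eqref{eq:u} and Lemma \ref{lem:opinions} remain valid for $\tilde u$.

The imitations are coupled as follows. If $x_i\ne\tilde x_i$, the two flips of $i$ occur separately. If $x_i=\tilde x_i$, the mark $(e,i,j)$ occurs in both processes at rate $\min(\lambda_{eij},\tilde\lambda_{eij})$. The leftover rates at $i$ are then paired as far as possible, so that $i$ flips in both processes with different marks. As a result, such a vertex flips in only one process at rate $\nu|b_i-\tilde b_i-\gamma_i|$.

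We write $(\G_t)$ for the filtration of the pair, $\delta f=f-\tilde f$ for differences, and $\Es F(t)=\E[F(t)\one_{\{t<\sigma\}}]$. The distance between the two processes is measured by
\[
X=\Es\|\delta x\|_1,\qquad Y=\Es\frac1m\sum_e|\delta\pi_e|,\qquad N=X+Y .
\]

\begin{theorem}\label{thm:stab}
Assume Hypothesis \ref{hyp:L}, and let $\nu$ be large. There is $c_0=c_0(\eps)>0$ such that, uniformly in $z$ and $\tilde z$,
\[
N(t)\le C_\nu\Big(e^{-c_0t}+\frac1n\Big)\ \text{ on }[0,T],\qquad N(t)\le\frac{C_\nu}ne^{-c_0(t-T)}\ \text{ on }[T,2T].
\]
Let $\tilde\QQ$ be the law of $\tilde Z$ on $[0,2T]$, and $\tilde\PP$ that of the closed system started from $\tilde z$. Then $\Ent(\tilde\QQ|\tilde\PP)\le C_\nu$.
\end{theorem}

\subsection{Control of the error}

The proof of Theorem \ref{thm:stab} involves five further quantities:
\[
R=\Es\|\delta r\|_1,\quad H=\Es\|\delta w\|_2^2,\quad G=\Es\|\delta g\|_1,\quad D=\Es\|\delta d\|_1,\quad J=n\,\Es|\delta p|^2 .
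\]
Since $|\delta\chi_{ij}|\le|\delta x_i|+|\delta x_j|$, every kernel satisfies
\begin{equation}\label{eq:dchi}
\|\kappa\,\delta\chi\|_1\le2\|\kappa\|_*\|\delta x\|_1 .
\end{equation}
Moreover $\|\delta a\|_1\le\frac1m\sum_e|\delta\pi_e|$ and $|\delta p|\le\|\delta x\|_1$. Therefore
\begin{equation}\label{eq:basic}
\Es\|\delta b\|_1+\Es\|\gamma\|_1\le CN,\qquad\Es\|\delta w\|_1\le Y+R,\qquad\Es\|\delta(b-b^w)\|_1\le R+o(1)X .
\end{equation}
We begin with the edges.

\begin{lemma}\label{lem:A}
For $t_0\in\{0,T\}$ and $t\ge t_0$,
\[
Y(t)\le Ce^{-c(t-t_0)}Y(t_0)+C\int_{t_0}^te^{-c(t-s)}\big(X(s)+o(1)Y(s)\big)\dd s .
\]
For $t\ge0$,
\[
R(t)\le Ce^{-ct}+o(1)\int_0^te^{-c(t-s)}N(s)\dd s,\qquad H(t)\le Ce^{-ct}+C\int_0^te^{-c(t-s)}N(s)\dd s .
\]
\end{lemma}

\begin{proof}
Put $y_e=|\delta\pi_e|+\tilde\pi_e(|\delta\chi|)$. Since $\frac1m\sum_e\tilde\pi_e(|\delta\chi|)=\|\tilde a\,\delta\chi\|_1$, \eqref{eq:dchi} gives $\Es\frac1m\sum_ey_e\le CN$. We first bound the total variation $\sum_e|\mathrm d\,\delta I_e|$ before $\sigma$. It has three sources.
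\begin{itemize}
\item The last term of \eqref{eq:filter} contributes at rate at most $\frac{6\nu}L\sum_ey_e$.
\item An imitation with the same mark $(e,i,j)$ in both processes contributes $|\delta\pi_e|$. For each $e$, this happens at rate at most $2\nu/L$.
\item Any other jump contributes at most $4$. The total rate of such jumps is at most
\[
\sum_{e,i,j}|\lambda_{eij}-\tilde\lambda_{eij}|+C\nu n\|\delta x\|_1\le\frac{2\nu}L\sum_ey_e+\nu n\|\gamma\|_1+C\nu n\|\delta x\|_1 .
\]
\end{itemize}
As $m=nL/2$, the expected rate of growth of $\frac1m\sum_e\int|\mathrm d\,\delta I_e|$ before $\sigma$ is at most $C\nu N/L=o(1)N$.

Now write
\[
\mathrm d\,\delta\pi_e=\delta\pi_eQ_x\dd t+\big[\tilde\pi_e(Q_x-Q_{\tilde x})\dd t+\mathrm d\,\delta I_e\big].
\]
Both $\delta\pi_e$ and the bracket have mass zero, and $|\tilde\pi_e(Q_x-Q_{\tilde x})|\le4\tilde\pi_e(|\delta\chi|)$. We solve by variation of constants with the propagator $U$. We then apply \eqref{eq:edge}, conditioning at time $s$ for the absolutely continuous part and at each jump time for the jumps. Averaging over $e$ gives the bound on $Y$.

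Similarly, by \eqref{eq:r},
\[
\mathrm d\,\delta r=-2\chi\,\delta r\dd t-2\tilde r\,\delta\chi\dd t+\frac nL\sum_e\mathrm d\,\delta I_e .
\]
Here $\|\tilde r\,\delta\chi\|_1=o(1)\|\delta x\|_1$, and the last term has $\|\cdot\|_1$ norm at most $\frac1m\sum_e|\mathrm d\,\delta I_e|$. The same argument, with \eqref{eq:pair} applied to each entry, gives the bound on $R$.

Finally, off the diagonal,
\begin{equation}\label{eq:dw}
\delta\dot w=-2\chi\,\delta w+F,\qquad F_{ij}=-2\tilde w_{ij}\delta\chi_{ij}+\frac n{n-1}(\delta b_i+\delta b_j).
\end{equation}
By regularity, $\|\tilde w\,\delta\chi\|_2^2\le2K\|\delta x\|_1$ and $\|\delta b\|_2^2\le K\|\delta b\|_1$. So $\Es\|F\|_2^2\le CN$. Variation of constants, Minkowski's inequality and \eqref{eq:pair} give
\[
\sqrt{H(t)}\le Ce^{-ct}+C\int_0^te^{-c(t-s)}\sqrt{N(s)}\dd s .
\]
We conclude by the Cauchy--Schwarz inequality.
\end{proof}

The next lemma shows that the local field depends only weakly on the state. It provides the small factor $h$ that closes the estimates.

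\begin{lemma}\label{lem:B}
For $h\le t\le T$,
\[
G(t)\le C\sup_{[t-h,t]}(hN+hH+R)+\frac{C_\nu}n .
\]
\end{lemma}

\begin{proof}
Let $s=t-h$ and denote the supremum by $\Theta$. Let $S_v=\exp(-\nu v\Delta_{w(s)})$. We stop all martingales at $\sigma$, which changes nothing on $\{t<\sigma\}$. On this event, \eqref{eq:u} gives
\[
\delta u(t)=S_h\,\delta u(s)-\nu\int_s^tS_{t-v}\big(\Delta_{\delta w(s)}\tilde u(v)+f(v)\big)\dd v+\int_s^tS_{t-v}\dd\,\delta M(v),
\]
where
\[
f(v)=\Delta_{a(v)-w(s)}\delta u(v)+\Delta_{\delta a(v)-\delta w(s)}\tilde u(v).
\]
We have $\|a(v)-w(s)\|_*\le Ch$ and $\delta a(v)-\delta w(s)=\delta r(v)+\int_s^v\delta\dot w$. By \eqref{eq:basic} and \eqref{eq:dw}, $\Es\|\delta\dot w\|_1\le C(N+R)$. Hence $\Es\|f(v)\|_1\le C\Theta$. For the same reasons,
\[
\delta g(t)=A_{w(s)}\delta u(t)+A_{\delta w(s)}\tilde u(t)+f',\qquad\Es\|f'\|_1\le C\Theta .
\]
Into this identity we substitute the formula for $\delta u(t)$, and then the decomposition $\tilde u=\bar u+\zeta$ given by Lemma \ref{lem:opinions} for $\tilde Z$.

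By \eqref{eq:op} and \eqref{eq:gap}, the terms that contain neither $\zeta$ nor $\delta M$ contribute to $G(t)$ at most
\[
Ce^{-c\nu h}X(s)+C\big((1+\nu h)e^{-c\nu h}+h\big)\big(Y(s)+R(s)\big)+C\Theta\le C\Theta .
\]
Up to sign, the remaining terms are
\[
\Xi_1=\int_s^tA_{w(s)}S_{t-v}\dd\,\delta M(v),\quad\Xi_2=A_{\delta w(s)}\zeta(t),\quad\Xi_3=\nu\int_s^tA_{w(s)}S_{t-v}\Delta_{\delta w(s)}\zeta(v)\dd v .
\]
We estimate their second moments on $\{s<\sigma\}$.

The martingale $\delta M$ jumps only when a vertex flips in one process alone. By \eqref{eq:basic}, the expected rate of such flips is at most $C\nu nN$. By the last bound in \eqref{eq:op}, $\|A_{w(s)}S_v(\mathbf e_k-\frac1n\one)\|_2\le2\sqrt K/n$. It\^o's isometry therefore bounds the second moment of $\|\Xi_1\|_2$ by $C_\nu n^{-1}\sup_{[s,t]}N$.

Let $B$ be a $\G_s$-measurable matrix. Each $\tilde x_k$ flips at rate at most $C\nu$. The Hilbert--Schmidt norm does not increase under multiplication by a contraction of $\ell^2$. So It\^o's isometry gives
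\[
\E\big[\|B\zeta(v)\|_2^2\,\big|\,\G_s\big]\le C_\nu\sum_k\|B\mathbf e_k\|_2^2 .
\]
For $B=A_{\delta w(s)}$ the sum equals $\|\delta w(s)\|_2^2/n$. For $B=A_{w(s)}S_{t-v}\Delta_{\delta w(s)}$, we use $\Delta_{\delta w}\mathbf e_k=\delta d_k\,\mathbf e_k-A_{\delta w}\mathbf e_k$ and \eqref{eq:op} to get
\[
\|B\mathbf e_k\|_2\le\sqrt K\,|\delta d_k(s)|/n+K\|A_{\delta w(s)}\mathbf e_k\|_2 .
\]
Since $\|\delta d\|_2\le\|\delta w\|_2$, the sum is at most $C\|\delta w(s)\|_2^2/n$. Altogether, $\Xi_1,\Xi_2,\Xi_3$ contribute to $G(t)$ at most
\[
C_\nu\Big(\frac1n\sup_{[s,t]}(N+H)\Big)^{1/2}\le h\sup_{[s,t]}(N+H)+\frac{C_\nu}n .\qedhere
\]
\end{proof}

It remains to treat the feedback between the opinion of a vertex and its own degree. This feedback is not small when $\nu$ is large. It is nevertheless contracting, because the same quantity $b_i$ drives both the flips of $i$ and the loss of its edges.

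\begin{lemma}\label{lem:C}
Put $\mathcal E=G+R+h(N+J)+1/(hn)$. For $t\le T$,
\begin{gather*}
D(t)\le Ce^{-ct}+C\int_0^te^{-c(t-s)}\mathcal E(s)\dd s,\qquad J(t)\le C\nu\int_0^te^{-2\nu(t-s)}N(s)\dd s,\\
X(t)\le e^{-c\nu t}+C\nu\int_0^te^{-c\nu(t-s)}\big(D(s)+\mathcal E(s)\big)\dd s .
\end{gather*}
\end{lemma}

\begin{proof}
Suppose that a process $V\ge0$ has drift at most $-\lambda V+V'$ before $\sigma$. Applying Dynkin's formula to $e^{\lambda t}V$ stopped at $\sigma$, we obtain
\begin{equation}\label{eq:dynkin}
\Es V(t)\le e^{-\lambda t}V(0)+\int_0^te^{-\lambda(t-s)}\Es V'(s)\dd s .
\end{equation}
The process $\delta p$ starts from $0$, has drift $-\nu\,\delta p$, and jumps by $\pm1/n$ at expected rate at most $C\nu nN$. Taking $V=n|\delta p|^2$ gives the bound on $J$. Note also that $\Es|\delta p|\le\sqrt{J/n}\le\mathcal E$.

By \eqref{eq:bw} and the bound $\|\tilde g\|_\infty\le Kh$,
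\[
|\delta\av{b^w}|\le C\big(|\delta p|+\|\delta r\|_1+\|\delta g\|_1+h\|\delta x\|_1\big).
\]
If $x_i=\tilde x_i$, then \eqref{eq:bw} also gives $\big|\delta b_i^w-|u_i|\delta d_i\big|\le K|\delta p|+|\delta g_i|$. We combine these bounds with \eqref{eq:d} and \eqref{eq:basic}. This yields a nonnegative vector $\eta$, with $\Es\|\eta\|_1\le C\mathcal E$, such that for all $i$
\[
|\delta\dot d_i+\delta b_i|\le\eta_i,\qquad|\gamma_i|\le\eta_i,\qquad\big|\delta b_i-|u_i|\delta d_i\big|\one_{\{x_i=\tilde x_i\}}\le\eta_i .
\]
Let $\vartheta=1-1/(2K^2)$ and
\[
V_i=|\delta d_i|+\frac\vartheta\nu|\delta x_i| .
\]

Suppose first that $x_i=\tilde x_i$. Then $|\delta d_i|$ has derivative at most $-|u_i||\delta d_i|+2\eta_i$. The two opinions separate at rate $\nu|\delta b_i-\gamma_i|\le\nu(|u_i||\delta d_i|+2\eta_i)$. So the drift of $V_i$ is at most $-(1-\vartheta)\eps V_i+4\eta_i$.

Suppose next that $x_i\ne\tilde x_i$. Then $|\delta d_i|$ has derivative at most $|b_i-\tilde b_i|+\eta_i\le b_i+\tilde b_i-2/K+\eta_i$. The two opinions merge at rate $\nu(b_i+\tilde b_i+\gamma_i)$. So the drift of $V_i$ is at most
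\[
2K(1-\vartheta)-2/K+2\eta_i=-1/K+2\eta_i .
\]

Since $V_i\le K+1$, in both cases the drift is at most $-cV_i+4\eta_i$. Averaging over $i$ and using \eqref{eq:dynkin} gives the bound on $D$. By the same rates, the drift of $|\delta x_i|$ is at most $\nu(-|\delta x_i|/K+|\delta d_i|+2\eta_i)$. This gives the bound on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Choose $c_0\le1/K$ such that every exponential rate in Lemmas \ref{lem:A} and \ref{lem:C} is at least $2c_0$. Put $\psi(t)=e^{-c_0t}+1/n$ and $[F]=\sup_{t\le T}F(t)/\psi(t)$. This is finite for each of our quantities. For $\lambda\ge2c_0$ we have $\int_0^t\lambda e^{-\lambda(t-s)}\psi(s)\dd s\le2\psi(t)$. So Lemmas \ref{lem:A} and \ref{lem:C} give
\[
[Y]\le C+C[X],\quad[R]\le C+o(1)[N],\quad[H]+[J]\le C+C[N],\quad[X]\le C+C[\mathcal E].
\]
Lemma \ref{lem:B}, together with the bound $G\le2Kh$ on $[0,h]$, then gives $[\mathcal E]\le C_\nu+Ch[N]$. Hence
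\[
[N]\le C_\nu+Ch[N].
\]
The constant $C$ does not depend on $\nu$. Taking $\nu$ so large that $Ch\le1/2$, we obtain $[N]+[J]\le C_\nu$. In particular $N(T)\le C_\nu/n$.

Between $T$ and $\sigma$, opinions that agree cannot separate, by \eqref{eq:control}. Opinions that differ merge at rate at least $\nu/K$. Thus $X(t)\le X(T)e^{-c_0(t-T)}$. Lemma \ref{lem:A} with $t_0=T$ now gives $N(t)\le CN(T)e^{-c_0(t-T)}$.

It remains to bound the entropy. Under both $\tilde\QQ$ and $\tilde\PP$, the path is the same function of the marked point process of imitations. By Girsanov's formula for point processes \cite{Bremaud}, the relative entropy is the expected time integral of
\[
\sum_{\text{marks}}\big(\lambda'\log(\lambda'/\lambda)-\lambda'+\lambda\big)\le\sum_{\text{marks}}\frac{(\lambda'-\lambda)^2}\lambda .
\]
Here $\lambda$ is the unchanged rate, and $\lambda'$ is the intensity of $\tilde Z$ in its own filtration. The latter is the conditional expectation of $\tilde\lambda_{eij}$ given the past of $\tilde Z$. By Jensen's inequality,
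\[
\Ent(\tilde\QQ|\tilde\PP)\le\int_0^{2T}\Es\sum_i\frac{\nu\gamma_i^2}{\tilde b_i}\dd t\le K\nu\int_0^TJ\dd t+C\nu n\int_T^{2T}N\dd t\le C_\nu .\qedhere
\]
\end{proof}

\section{Universality of the final state}\label{sec:univ}

Theorem \ref{thm:stab} lets two copies with the same density merge with probability bounded below. We now iterate this fact. The final state does not depend on the time at which it is reached, so we may run one copy alone until the two densities match.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an arbitrary set $B_n$ of final states for each $n$. For a state $z=(x,\pi,w)$, let $\Phi_n(z)$ be the probability that the final state lies in $B_n$, starting from opinions $x$ and independent edges with laws $\pi_e$. By Proposition \ref{prop:filter} and the Markov property, $\Phi_n(Z(t))$ is a bounded martingale. Coupling the edges one by one gives
\begin{equation}\label{eq:Phi}
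|\Phi_n(z)-\Phi_n(\tilde z)|\le n\|x-\tilde x\|_1+\sum_e|\pi_e-\tilde\pi_e| .
\end{equation}
The exchange $x\mapsto1-x$ preserves $\Phi_n$, regularity, $\tau$ and the dynamics.

Let $\mathcal A$ be the event that $\tau<\infty$ and $Z(t)$ is regular for all $t<\tau$. Call a sequence $(\mathcal S_n)$ of sets of states \emph{admissible} if
\[
\liminf_{n\to\infty}\inf_{z\in\mathcal S_n}\min(p,q)>\eps,\qquad\lim_{n\to\infty}\inf_{z\in\mathcal S_n}\PP_z(\mathcal A)=1 .
\]
For large $n$, the states in $\mathcal S_n$ are then regular. Admissibility is preserved by finite unions and by the exchange of opinions. Define
\[
\omega=\sup_{(\mathcal S_n)\text{ admissible}}\ \limsup_{n\to\infty}\ \sup_{z,\tilde z\in\mathcal S_n}|\Phi_n(z)-\Phi_n(\tilde z)| .
\]
We will show that $\omega=0$, using the following observation.

\medskip
(P) \emph{Start $Z$ from $z_n\in\mathcal S_n$, with $(\mathcal S_n)$ admissible. Let $\theta_n$ be stopping times and $\eps'>\eps$. Suppose that w.h.p.\ $\theta_n<\tau$ and $\min(p,q)\ge\eps'$ at time $\theta_n$. Then there is an admissible $(\mathcal S_n')$ such that $Z(\theta_n)\in\mathcal S_n'$ w.h.p.}
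\medskip

To see this, put $\iota_n=\PP_{z_n}(\mathcal A^c)+1/n$. By the strong Markov property, $\E[\PP_{Z(\theta_n)}(\mathcal A^c)\one_{\{\theta_n<\tau\}}]\le\iota_n$. By Markov's inequality, we may take for $\mathcal S_n'$ the set of states $z$ with $\min(p,q)\ge\eps'$ and $\PP_z(\mathcal A^c)\le\sqrt{\iota_n}$.

\medskip
\emph{Step 1: equal densities.} Let $(\mathcal S_n)$ be admissible, and let $z_n,\tilde z_n\in\mathcal S_n$ have the same density. Start the closed system from either state. By Doob's inequality, admissibility and (P), w.h.p.\ three things happen on $[0,2T]$: the density moves by at most $n^{-1/4}$, the state stays regular, and the state at time $2T$ lies in $\mathcal S_n'$. Here $(\mathcal S_n')$ is admissible and can be taken common to both starting points.

By Theorem \ref{thm:stab} and the first inequality in \eqref{eq:entropy}, the same three things happen w.h.p.\ under $\tilde\QQ$. In particular $\sigma>2T$ w.h.p. Since $m\le n^2$, \eqref{eq:Phi} and Theorem \ref{thm:stab} give
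\[
\big|\Phi_n(z_n)-\E\Phi_n(\tilde Z(2T))\big|\le(n+m)N(2T)+\PP(\sigma\le2T)=o(1).
\]
On the other hand, $\Phi_n(\tilde z_n)$ is the mean of $\Phi_n$ at time $2T$ under $\tilde\PP$. Truncating $\Phi_n$ to the interval $[\inf_{\mathcal S_n'}\Phi_n,\sup_{\mathcal S_n'}\Phi_n]$ changes its means under $\tilde\PP$ and $\tilde\QQ$ by $o(1)$. Hence
\[
\big|\E\Phi_n(\tilde Z(2T))-\Phi_n(\tilde z_n)\big|\le\dtv(\tilde\QQ,\tilde\PP)\Big(\sup_{\mathcal S_n'}\Phi_n-\inf_{\mathcal S_n'}\Phi_n\Big)+o(1).
\]
Let $c_*=\frac12e^{-C_\nu}$, where $C_\nu$ is the entropy bound of Theorem \ref{thm:stab}. It does not depend on $(\mathcal S_n)$. The second inequality in \eqref{eq:entropy} yields
\begin{equation}\label{eq:step}
\limsup_{n\to\infty}|\Phi_n(z_n)-\Phi_n(\tilde z_n)|\le(1-c_*)\,\omega .
\end{equation}
Since $z_n$ and $\tilde z_n$ were arbitrary, this holds uniformly over pairs in $\mathcal S_n$ with equal densities.

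\medskip
\emph{Step 2: arbitrary densities.} Let $z_n,\tilde z_n\in\mathcal S_n$ have densities $p_n,\tilde p_n$. Exchanging opinions, or the roles of the two states, we may assume $\tilde p_n\le p_n\le1/2$. Start $Z$ from $z_n$, and let $\theta_n$ be the first time at which $\min(p,q)=\tilde p_n$. The number of ones moves by $\pm1$, and $\tilde p_n>\eps$ for large $n$. So $\theta_n<\tau$ on $\mathcal A$.

By (P), w.h.p.\ $Z(\theta_n)$ lies in the $n$th set of an admissible sequence. Up to the exchange of opinions, it has density $\tilde p_n$. Optional stopping gives
\[
\Phi_n(z_n)=\E[\Phi_n(Z(\theta_n))\one_{\{\theta_n<\infty\}}]+o(1).
\]
Applying Step 1 to $Z(\theta_n)$ and $\tilde z_n$, we see that \eqref{eq:step} holds for $z_n,\tilde z_n$ as well. Taking suprema, we get $\omega\le(1-c_*)\omega$, so $\omega=0$.

\medskip
\emph{Step 3: conclusion.} Take the two initial conditions of the theorem. By Doob's inequality, w.h.p.\ $\min(p,q)\ge3\eps/2$ at time $1$. By Proposition \ref{prop:apriori} and the Markov property, applied as in (P), there is an admissible $(\mathcal S_n)$ that w.h.p.\ contains $Z(1)$ for both initial conditions. The numbers $\mathcal L_n(B_n)$ and $\mathcal L_n'(B_n)$ are the two corresponding means of $\Phi_n(Z(1))$. As $\omega=0$, their difference tends to $0$. Since the sets $B_n$ were arbitrary, the theorem follows.
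\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BS}]
Choose $\eps<\min(p_0,1-p_0)/2$ and let $\beta\ge3\nu_0(\eps)$. Use the same realization of $G(n,1/2)$ for both densities, and condition on it and on both initial opinion vectors. By Remark \ref{rem:ex}, w.h.p.\ both initial conditions satisfy Hypothesis \ref{hyp:init}. The discrete-time model is our chain observed at its successive transitions, with $\nu=\beta L/(n-\beta)=\beta/2+o(1)$. The two therefore have the same final state. Theorem \ref{thm:main} holds along arbitrary sequences of such data, and hence uniformly over them. Averaging over the conditioning gives the result.
\end{proof}

\section{Links between the closed system and the pair approximation}\label{sec:pair}

The pair approximation closes the equations by assuming that counts of paths of length two factorize. It predicts that the fraction of discordant edges is $2pq(1-(p^2+q^2)/\nu)$; see \cite[Section 3.1]{BDZ}, where simulations indicate that it is not exact. Theorem \ref{thm:arch} says that it is correct to first order in $1/\nu$.

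\begin{proof}[Proof of Theorem \ref{thm:arch}]
We work on $[h,\tau)$, on the event that \eqref{eq:test} and the conclusion of Proposition \ref{prop:apriori} hold. The constants in $O(\cdot)$ depend only on $\eps$. Put
\[
y=d-1,\qquad V_1=\av g=\av{y,u},\qquad V_2=\av{u,g}.
\]
By \eqref{eq:bw},
\begin{equation}\label{eq:bbar}
\av b=\av{b^w}+o(1)=2pq+2(q-p)V_1-2V_2+o(1)=2pq+O(h).
\end{equation}
Equations \eqref{eq:chi}--\eqref{eq:d} then give $\dot y=-|u|y-(q-p)u+O(h)$. Since $V_1=O(h)$,
\[
\frac{\mathrm d}{\mathrm dt}\|y\|_2^2\le-2\eps\|y\|_2^2+Ch .
\]
So $\|y\|_2^2\le Ch$ for $t\ge C\log\nu$. We apply \eqref{eq:test} with $f=y(s)^2$ and use $\|y(t)-y(s)\|_\infty\le Ch$. After enlarging $C$, we find $\av{y^2,u}=O(h^{3/2})$ for such $t$. The quantities $\av{y,g}$, $\av{yu,g}$ and $\av{g,g}$ are also $O(h^{3/2})$. As $\Delta_au=u+yu-g+o(1)$, we obtain
\[
\av{y,\Delta_au}=V_1+O(h^{3/2}),\qquad\av{g,\Delta_au}=V_2+O(h^{3/2}).
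\]

Next, $\av{b^w,x}=\frac12\av{b^w}$ by symmetry, and $\chi_{ij}u_iu_j=-pq\,\chi_{ij}$. Using \eqref{eq:d}, \eqref{eq:w} and $\av u=0$, we get
\[
\av{\dot y,u}=-(q-p)pq+O(h),\qquad\av{u,A_{\dot w}u}=2pq\av{b^w}+o(1)=4(pq)^2+O(h).
\]
A flip changes $V_2=\av{u,A_wu}$ by its linear part plus $O(n^{-2})$, because $w_{kk}=0$. By \eqref{eq:u}, the drifts of $V_1$ and $V_2$ are therefore
\[
-\nu\Big(V_1+\frac{(q-p)pq}\nu+O(h^{3/2})\Big)\qquad\text{and}\qquad-2\nu\Big(V_2-\frac{2(pq)^2}\nu+O(h^{3/2})\Big).
\]
Up to the time $\sigma_0$ of Section \ref{sec:apriori}, the martingale parts of $V_1$, $V_2$ and $p$ have jumps $O(1/n)$ at rate at most $\nu n$. By the Burkholder--Davis--Gundy inequality and a union bound, w.h.p.\ they oscillate by at most $n^{-1/4}$ on each interval $[t-1,t]$ with $t\in\mathcal T$. Integrating over this interval gives
\[
V_1(t)=-\frac{(q-p)pq}\nu+O(h^{3/2}),\qquad V_2(t)=\frac{2(pq)^2}\nu+O(h^{3/2}).
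\]
We insert this into \eqref{eq:bbar} and use $(q-p)^2+2pq=p^2+q^2$. This proves \eqref{eq:arch} with $\av b$ in place of $\mathcal D$. By Proposition \ref{prop:filter}, given $\F_t$, the fraction $\mathcal D(t)$ is an average of $m$ independent Bernoulli variables, and its mean is $\av b$. Hoeffding's inequality and a union bound over $t\le n^2$ give \eqref{eq:arch}.

For the last claim, note that the main term in \eqref{eq:arch} is a polynomial of degree $4$ in $p$, with leading coefficient $4/\nu$. W.h.p.\ the values $p(t)$, $t\in\mathcal T$, come within $o(1)$ of every point of $[\eps,2\eps]$ or of every point of $[1-2\eps,1-\eps]$. Choose five of them at mutual distances at least $\eps/5$. For any $P$ of degree at most $2$, the fourth divided difference of the main term minus $P$ at these points equals $4/\nu$. So the two functions differ by at least $c/\nu$ at one of the points. For large $\nu$, the error in \eqref{eq:arch} is less than half of this.
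\end{proof}

\end{document}
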